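# A Short Proof That Fast One-Tape Turing Machines Recognize Only Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tadaki, Yamakami, and Lin proved that one-tape nondeterministic Turing machines running in $o(n\log n)$ time recognize exactly the regular languages, whereas $O(n\log n)$ time yields more. We give a short, self-contained proof. Every crossing sequence that occurs on a long input also occurs on a shorter one. Hence there are finitely many crossing sequences, and the language has finitely many residuals. No normal form, extremal input, or cell-by-cell simulation is needed. The same two lemmas give brief proofs of the collapse theorems for alternating, probabilistic, and counting machines, and of a collapse for bounded-error quantum machines.

**Key words.** one-tape Turing machine, crossing sequence, regular language, alternation, stochastic language, finite rank

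## 1 Prologue

A Turing machine with a single tape must carry information from place to place in its finite control. When time is short, it can carry so little that it becomes no stronger than a finite automaton. Hennie [Hen65] proved this for deterministic linear time by means of *crossing sequences*. Trakhtenbrot [Tra64], Hartmanis [Har68], and Kobayashi [Kob85] extended the collapse to $o(n\log n)$ time.

For nondeterministic machines, the outcome depends on how time is measured. If only a shortest accepting path is charged, then linear time suffices for some NP-complete languages [Mic91]. Tadaki, Yamakami, and Lin [TYL10] charged every path and proved
$$\mathrm{REG}=1\text{-}\mathrm{NTime}(o(n\log n))\subsetneq 1\text{-}\mathrm{NTime}(O(n\log n)).$$
This is their Theorem 4.1. The rest of their theory builds on it and its two lemmas, and we take it as their main theorem. Their proof follows Kobayashi. It introduces the function $\sqrt{n\log n/T(n)}$, extracts a threshold from an auxiliary inequality, and refutes a minimal counterexample. It then bounds a non-regularity measure.

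The simplest earlier proof known to us is that of Pighizzini [Pig09, Theorems 1 and 3], who adapted an argument from [WW86]. He first normalizes the position at which the machine accepts. For each $k$, he selects a shortest input with an accepting path whose longest crossing sequence has length $k$, and shows that no crossing sequence occurs three times on it. Two counting estimates then bound the crossing sequences and the running time. Finally, he builds a finite automaton from a procedure that tests whether two crossing sequences are compatible across a tape cell.

Our proof, in Section 3, keeps one step of that argument: when three boundaries carry the same crossing sequence, either of two input segments can be deleted. The normalization, the family of extremal inputs, the compatibility procedure, and the automaton all disappear, and one pigeonhole estimate does the counting. The ingredients are classical. Splicing and the concluding Myhill–Nerode argument go back to Hennie and are used in [TYL10]. A reduction to short inputs also underlies Gajser's compactness theorem [Gaj13]. For this theorem, our contribution is the shorter route, not a new combinatorial principle.

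The savings are larger for the other machine types, which we treat in Sections 4–7. Tadaki, Yamakami, and Lin handle a constant number of alternations through many-one reductions. Their characterizations of probabilistic and counting classes rely on a "folding machine" with local transition weights. We work at a single boundary throughout and need neither device. The only external result used in our proofs is the Myhill–Nerode theorem.

## 2 Basic Model of Computation

We use the model of [TYL10]. A *one-tape Turing machine* (1TM) $M$ has a finite set $Q$ of states, an initial state $q_0$, and halting states $q_{acc}$ and $q_{rej}$. Its single tape is infinite in both directions. An input $w\in\Sigma^*$ is surrounded by blanks, and the head starts on its first symbol. The empty string is $\lambda$, and logarithms are to the base two.

An *instruction* applies to a non-halting state and a scanned symbol. It writes a symbol, enters a state, and moves the head by at most one cell. Several instructions may apply at once. A *path* on $w$ is a maximal sequence of instructions that can be executed in turn from the initial configuration. It is *accepting* if it ends in $q_{acc}$.

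The machine *runs in time* $T(n)$ if every path on every input of length $n$ has at most $T(n)$ steps. As a nondeterministic machine, it recognizes the set of inputs that have an accepting path. For a set $\mathcal T$ of time bounds, $1\text{-}\mathrm{NTime}(\mathcal T)$ is the class of languages so recognized within some bound in $\mathcal T$.

An input of length $n$ has $n$ *boundaries*, one immediately to the right of each input symbol. The *crossing sequence* of a path at a boundary lists, in order, the states entered by the steps that cross it.

When an input is written as $xz$ with $x\neq\lambda$, the boundary after $x$ is called the *cut*. Thus the head starts to the left of the cut. The *left half* of a path is the subsequence of instructions executed while scanning a cell to the left of the cut, and the *right half* consists of the other instructions. When comparing two inputs, we locate cells and boundaries relative to their cuts.

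The *residuals* of a language $L$ are the sets $L_x=\{z\mid xz\in L\}$. The Myhill–Nerode theorem [HU79] states that $L$ belongs to $\mathrm{REG}$, the class of regular languages, if and only if it has finitely many residuals.

## 3 Nondeterministic Computation

We begin with the main theorem.

**Theorem 3.1.** $\mathrm{REG}=1\text{-}\mathrm{NTime}(o(n\log n))\subsetneq 1\text{-}\mathrm{NTime}(O(n\log n))$.

The proof rests on two lemmas. Fix a 1TM $M$. Let $V$ be the set of all crossing sequences that occur at boundaries of inputs along accepting paths of $M$.

**Lemma 3.2.** *Let $s$ and $s'$ be accepting paths on $xz$ and $x'z'$ with the same crossing sequence $v$ at their cuts. Then some accepting path on $xz'$ has the left half of $s$ and the right half of $s'$. It has the crossing sequences of $s$ at and to the left of the cut, and those of $s'$ at and to the right of the cut.*

**Lemma 3.3.** *If $M$ runs in $o(n\log n)$ time, then $V$ is finite.*

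**Proof of Theorem 3.1.** Let $M$ recognize $L$ in $o(n\log n)$ time. For $x\ne\lambda$, write $x\overset{v}{\mid}z$ if some accepting path on $xz$ has crossing sequence $v$ at the cut. Put
$$V(x)=\{v\mid x\overset{v}{\mid}z'\text{ for some }z'\},\qquad R_v=\{z\mid x'\overset{v}{\mid}z\text{ for some }x'\}.$$
Then
$$L_x=\bigcup_{v\in V(x)}R_v .$$
The inclusion $\subseteq$ holds by definition, and $\supseteq$ is Lemma 3.2. Counting $L_\lambda$ separately, $L$ has at most $2^{|V|}+1$ residuals, so it is regular by Lemma 3.3. Conversely, a 1TM simulates a finite automaton in $n+1$ steps.

For the separation, consider $\{a^{2^k}\mid k\geq0\}$. It is not regular, since its lengths contain no infinite arithmetic progression. A deterministic 1TM recognizes it by repeated sweeps, each of which crosses out every second surviving $a$. The machine accepts when a sweep finds exactly one survivor. It rejects when a sweep finds none, or an odd number greater than one. This takes $O(\log n)$ sweeps of $O(n)$ steps each. $\square$

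It remains to prove the lemmas.

**Proof of Lemma 3.2.** Break $s$ immediately after each crossing of the cut. This gives blocks $s_0,\dots,s_{|v|}$, the last possibly empty. Even blocks are executed on the left and odd blocks on the right. Break $s'$ in the same way. On $xz'$, execute $s_0s'_1s_2s'_3\cdots$ through the block numbered $|v|$.

By induction, each block starts exactly as it did in its own path, as far as its side of the cut is concerned. It starts at the same cell and in the same state, namely $q_0$ or the appropriate entry of $v$. Its side has the same contents, because blocks on the other side never write there. Hence every block is executable and crosses the same boundaries in the same states as before. The last block ends in $q_{acc}$. $\square$

**Proof of Lemma 3.3.** Let $M$ run in time $T(n)=o(n\log n)$, and let $s$ be an accepting path on an input $w$ of length $n\geq1$. Each step crosses at most one boundary, so at least $n/2$ boundaries are crossed at most $2T(n)/n$ times each. The number of sequences of states of at most this length is bounded by
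$$(|Q|+1)^{2T(n)/n}=n^{o(1)}.$$
Hence there is an $N$, depending only on $M$ and $T$, such that three boundaries carry the same crossing sequence whenever $n\geq N$.

Cut $w$ at these boundaries as $w_1w_2w_3w_4$, where $w_1,w_2,w_3\neq\lambda$. Apply Lemma 3.2 with $s'=s$ to obtain accepting paths on the shorter inputs
$$w_1w_3w_4\qquad\text{and}\qquad w_1w_2w_4 .$$
The first retains all crossing sequences of $s$ from the middle boundary rightward. The second retains all those from the middle boundary leftward.

Thus every member of $V$ that occurs on an input of length at least $N$ also occurs on a shorter input. All of $V$ therefore occurs on inputs shorter than $N$, and these have finitely many accepting paths in total. $\square$

This completes the proof of the main theorem. The time bound was applied only to accepting paths, so the argument also gives Pighizzini's extension to machines in which only those paths are charged.

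## 4 Alternating Computation

In an *alternating* 1TM, each non-halting state is existential or universal, and every path ends in a halting state. One player chooses the instruction in existential states, and an opponent chooses it in universal states. An input is accepted if the existential player can force the machine into $q_{acc}$.

**Theorem 4.1.** *An alternating 1TM running in $o(n\log n)$ time recognizes a regular language, regardless of its number of alternations.*

This contains the collapse of the constant-alternation hierarchy [TYL10, Theorem 5.1]. The $\Delta$-levels are included because a deterministic linear-time reduction followed by a linear-time alternating 1TM is again such a 1TM. For unbounded alternation in linear time, Colcombet, Lhote, and Ohlmann [CLO26] obtain regularity from a result of Dartois, Nguyễn, and Peyrat [DNP26], whose proof passes through typed $\lambda$-calculus. Our argument uses only the fact that a $0/1$ matrix with $m$ distinct rows has at most $2^m$ distinct columns, and vice versa.

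Fix a cut. Write a configuration as $(\alpha,\beta)$, where $\alpha$ and $\beta$ describe the left and right sides. The state and head position belong to the description of the side that contains the head. Call a configuration *$k$-good* if the existential player can force $q_{acc}$ from it with fewer than $k$ crossings of the cut.

Let $A_k(\alpha,\beta)\in\{0,1\}$ indicate $k$-goodness when the head is on the left. Let $B_k(\alpha,\beta)$ do so when the head is on the right. We regard both as matrices with rows $\alpha$ and columns $\beta$.

**Lemma 4.2.** *For every $k\geq 0$, the matrices $A_k$ and $B_k$ have finitely many distinct rows and columns.*

**Proof of Theorem 4.1.** Apply Lemma 3.3 to the machine obtained by identifying $q_{rej}$ with $q_{acc}$. This gives a constant $c$ such that no path crosses a boundary of its input more than $c$ times. For $x\neq\lambda$, the initial configuration on $xz$ has the form $(\alpha_x,\beta_z)$, and $xz$ is accepted exactly when $A_{c+1}(\alpha_x,\beta_z)=1$. The residual by $x$ is therefore determined by a row of $A_{c+1}$. By Lemma 4.2, there are finitely many residuals. $\square$

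**Proof of Lemma 4.2.** The matrices $A_0$ and $B_0$ are zero. Assume the claim for $k$, and consider $(\alpha,\beta)$ with the head on the left. Until the first crossing, $\beta$ is neither read nor changed. That crossing produces a configuration $(\alpha',q\beta)$, where $q\beta$ denotes $\beta$ with the head on its first cell in state $q$.

Thus $A_{k+1}(\alpha,\beta)=1$ exactly when the existential player can force either acceptance before any crossing, or a first crossing with $B_k(\alpha',q\beta)=1$. Column $\beta$ of $A_{k+1}$ is consequently determined by the $|Q|$ columns $q\beta$ of $B_k$. So $A_{k+1}$ has finitely many distinct columns, and hence finitely many distinct rows. Exchanging the two sides proves the claim for $B_{k+1}$. $\square$

## 5 Probabilistic Computation

A *probabilistic* 1TM has at most two applicable instructions at each step and chooses between two by a fair coin. Let $p_M(w)$ be its acceptance probability. Its language is $\{w\mid p_M(w)>1/2\}$. It has *bounded error* if $|p_M(w)-1/2|\geq\varepsilon$ for some $\varepsilon>0$ and all $w$.

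The classes $1\text{-}\mathrm{PTime}(\mathcal T)$ and $1\text{-}\mathrm{BPTime}(\mathcal T)$ are defined by unbounded-error and bounded-error machines, respectively. We write $1\text{-}\mathrm{PLIN}$ for $1\text{-}\mathrm{PTime}(O(n))$. Its subclass $1\text{-}\mathrm{synPLIN}$ is defined by *synchronous* machines, whose paths on any one input all have the same length.

Finally, $\mathrm{SL}_{rat}$ consists of the languages $\{w\mid p_P(w)>\theta\}$, where $P$ is a one-way probabilistic finite automaton (1PFA) with rational probabilities and $\theta$ is rational. The following theorem contains [TYL10, Theorems 6.2 and 6.3].

**Theorem 5.1.**

1. $\mathrm{REG}=1\text{-}\mathrm{BPTime}(o(n\log n))\subsetneq1\text{-}\mathrm{BPTime}(O(n\log n))$.
2. $1\text{-}\mathrm{PTime}(o(n\log n))=1\text{-}\mathrm{PLIN}=1\text{-}\mathrm{synPLIN}=\mathrm{SL}_{rat}$.

We replace residual languages by residual functions. For $f:\Sigma^*\to\mathbb C$, put $f_x(z)=f(xz)$. Say that $f$ has *finite rank* if its residuals $f_x$ span a finite-dimensional space. Constants have finite rank, and so do linear combinations of functions of finite rank. For rational-valued $f$, the dimension is the same over $\mathbb Q$ as over $\mathbb C$.

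Give each instruction of a 1TM a complex *weight*. The weight of a sequence of instructions is the product of their weights.

**Lemma 5.2.** *Let $M$ run in $o(n\log n)$ time, and let $f(w)$ be the total weight of its accepting paths on $w$. There are functions $a_v,b_v$ such that*
$$f(xz)=\sum_{v\in V}a_v(x)\,b_v(z)\qquad(x\neq\lambda).\tag{1}$$
*They are integer-valued if all weights are integers. In particular, $f$ has finite rank.*

The next two lemmas concern functions alone and are known in substance. The first is Rabin's isolated cut point argument [Rab63]; see [BBD12] for rational series. The second combines the realization theorem of Carlyle and Paz [CP71] and Fliess [Fli74] with a variant of Turakainen's construction [Tur69]. We prove both.

**Lemma 5.3.** *Let $f:\Sigma^*\to[0,1]$ have finite rank. If $|f(w)-1/2|\geq\varepsilon>0$ for all $w$, then $\{w\mid f(w)>1/2\}$ is regular.*

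**Lemma 5.4.** *Let $f:\Sigma^*\to\mathbb Q$ have finite rank. There are a constant $\kappa>0$ and a 1PFA $P$ with dyadic probabilities such that $2p_P(w)-1=\kappa^{|w|+1}f(w)$ for all $w$.*

**Proof of Theorem 5.1.** Weight each instruction by its probability. By Lemma 5.2, $p_M$ has finite rank whenever $M$ runs in $o(n\log n)$ time. Assertion 1 follows from Lemma 5.3 and the deterministic machines in the proof of Theorem 3.1.

For Assertion 2, let $\mathcal C$ be the class of sets $\{w\mid f(w)>0\}$ with $f$ rational-valued and of finite rank. Taking $f=p_M-1/2$ gives $1\text{-}\mathrm{PTime}(o(n\log n))\subseteq\mathcal C$. For a 1PFA $P$, every residual of $p_P$ is a linear combination of the acceptance functions of its states. Taking $f=p_P-\theta$ therefore gives $\mathrm{SL}_{rat}\subseteq\mathcal C$.

Conversely, Lemma 5.4 gives $\mathcal C\subseteq\mathrm{SL}_{rat}$. Since the automaton in that lemma is dyadic, a synchronous 1TM simulates it in one sweep, tossing a fixed number of coins at the start and at each symbol. Hence
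$$\mathcal C\subseteq1\text{-}\mathrm{synPLIN}\subseteq1\text{-}\mathrm{PLIN}\subseteq1\text{-}\mathrm{PTime}(o(n\log n)),$$
and all these classes coincide. $\square$

**Proof of Lemma 5.2.** For $v\in V$, let $\mathcal L_v(x)$ be the set of left halves of accepting paths that have $v$ at the cut, over all inputs $xz'$. Define $\mathcal R_v(z)$ symmetrically, using right halves and all inputs $x'z$.

A path is determined by its two halves: always execute the next instruction of the half on whose side the head lies. Together with Lemma 3.2, this gives a bijection
$$\{\text{accepting paths on }xz\text{ with }v\text{ at the cut}\}\ \longleftrightarrow\ \mathcal L_v(x)\times\mathcal R_v(z).\tag{2}$$
Since $v\in V$, some $\mathcal L_v(x')$ and some $\mathcal R_v(z')$ are nonempty. Each input has finitely many paths, so (2) shows that all the sets $\mathcal L_v(x)$ and $\mathcal R_v(z)$ are finite. Let $a_v(x)$ and $b_v(z)$ be their total weights. Summing over (2) gives (1). Every residual of $f$ thus lies in the span of $f$ and the functions $b_v$, which are finite in number by Lemma 3.3. $\square$

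**Proof of Lemma 5.3.** Let $L=\{w\mid f(w)>1/2\}$. The residuals of $f$ span a finite-dimensional space of bounded functions, which we equip with the supremum norm. They lie in its closed unit ball, which is compact and is therefore covered by finitely many sets of diameter less than $2\varepsilon$. If $f_x$ and $f_y$ lie in the same set, then $L_x=L_y$. $\square$

**Proof of Lemma 5.4.** If $f=0$, let $P$ accept according to one fair coin. Otherwise, let $W$ be the rational span of the residuals of $f$. Some member of $W$ is nonzero at $\lambda$, so $W$ has a basis $g_1,\dots,g_r$ with $g_i(\lambda)=1$ for all $i$. Since $W$ is closed under taking residuals, there are a rational row vector $\pi$ and rational matrices $H_\sigma$ with
$$f=\sum_i\pi_ig_i,\qquad (g_i)_\sigma=\sum_j(H_\sigma)_{ij}\,g_j\quad(\sigma\in\Sigma).$$
For $w=\sigma_1\cdots\sigma_n$, put $H_w=H_{\sigma_1}\cdots H_{\sigma_n}$. Then $\pi H_w$ is the coordinate vector of $f_w$, and its entries sum to $f_w(\lambda)=f(w)$.

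Choose $\kappa>0$ so that $\kappa\pi$ and all rows of all $\kappa H_\sigma$ have dyadic entries and $\ell_1$-norm at most $1$. A common denominator of the entries, divided by a large power of two, will do.

The states of $P$ are $\pm1,\dots,\pm r$, and the positive ones are final. For a vector $u$ of $\ell_1$-norm at most $1$, define a distribution $\mu(u)$ as follows. For each nonzero $u_j$, put mass $|u_j|$ on the state $\operatorname{sgn}(u_j)j$. Divide the remaining mass equally between $+1$ and $-1$. The masses of $+j$ and $-j$ then differ by $u_j$.

Start $P$ in distribution $\mu(\kappa\pi)$. On reading $\sigma$ in state $\pm i$, let it move according to $\mu(\pm u)$, where $u$ is row $i$ of $\kappa H_\sigma$. By induction, after reading $w$,
$$\bigl(\Pr[+j]-\Pr[-j]\bigr)_{j=1}^r=\kappa^{|w|+1}\pi H_w .$$
Summing the entries proves the lemma. $\square$

## 6 Counting Computation

Let $\#M(w)$ be the number of accepting paths of $M$ on $w$, and let $\mathrm{gap}_M(w)$ be this number minus the number of rejecting paths. Define $\mathrm{SL}^=_{rat}$ like $\mathrm{SL}_{rat}$, with "$=\theta$" in place of "$>\theta$". The next theorem extends [TYL10, Theorems 7.6 and 7.8] from linear time to $o(n\log n)$ time. Kuželka [Kuz26] obtains a related extension for path counts by first reducing to linear time; we need no such reduction.

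**Theorem 6.1.** *Let $M$ range over the 1TMs running in $o(n\log n)$ time.*

1. *For any $k\geq2$ and any nonempty proper subset $R$ of $\{0,\dots,k-1\}$, the sets $\{w\mid \#M(w)\bmod k\in R\}$ are exactly the regular languages.*
2. *The languages whose characteristic function is some $\mathrm{gap}_M$ are exactly the regular languages.*
3. *The sets $\{w\mid\mathrm{gap}_M(w)=0\}$ are exactly the languages in $\mathrm{SL}^=_{rat}$.*

*Linear time suffices in each case, and synchronous linear time suffices in the third.*

**Proof.** Give every instruction weight $1$. By (1), the vector $(a_v(x)\bmod k)_{v\in V}$ determines the residual by $x\neq\lambda$ of the set in Assertion 1. That set is therefore regular.

Lemma 5.2, applied to $M$ and to $M$ with its halting states exchanged, shows that $\mathrm{gap}_M$ has finite rank. Lemma 5.3 now gives regularity in Assertion 2. For the converses of Assertions 1 and 2, simulate a finite automaton and then branch into suitable constant numbers of accepting and rejecting paths.

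For Assertion 3, Lemma 5.4 puts the zero set of $\mathrm{gap}_M$ in $\mathrm{SL}^=_{rat}$. Conversely, given a rational 1PFA $P$ and a rational $\theta$, apply Lemma 5.4 to $p_P-\theta$. Simulate the resulting automaton as in the proof of Theorem 5.1. All paths of this synchronous machine on a given input are equally likely, so its gap vanishes exactly when $p_P(w)=\theta$. $\square$

## 7 Quantum Computation

A *quantum* 1TM assigns complex amplitudes to its instructions so that its time evolution preserves the Euclidean norm. The instructions of nonzero amplitude form an underlying nondeterministic 1TM. Following [TYL10], the machine *halts at time $t$* if every path of this underlying machine first enters a halting state at step $t$.

The amplitude of a final configuration is the total weight of the paths ending in it, with amplitudes as weights. The acceptance probability $p_M(w)$ is the sum of the squared moduli of the amplitudes of accepting configurations. Bounded error is defined as in Section 5.

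For the linear-time bounded-error class with rational amplitudes, [TYL10, Proposition 8.2] gives $\mathrm{REG}\subseteq1\text{-}\mathrm{BQLIN}_{\mathbb Q}\subseteq1\text{-}\mathrm{PLIN}$. The following theorem, which we have not seen stated before, makes the first inclusion an equality. The expansion in its proof is familiar from quantum communication complexity [Yao93, Kre95].

**Theorem 7.1.** *A bounded-error quantum 1TM with arbitrary complex amplitudes that halts in $o(n\log n)$ time recognizes a regular language.*

**Proof.** Apply Lemma 3.3 and the bijection (2) to the underlying machine, and write configurations as in Section 4. The parity of $|v|$ tells on which side a path with crossing sequence $v$ ends. Given $v$ and $x$, each member of $\mathcal L_v(x)$ therefore determines the left side $\alpha$ of the final configuration. Let $a_v(x,\alpha)$ be the total weight of the members that yield $\alpha$, and define $b_v(z,\beta)$ symmetrically.

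By (2), the accepting paths on $xz$ that end in $(\alpha,\beta)$ have total weight $\sum_v a_v(x,\alpha)b_v(z,\beta)$. Consequently,
$$p_M(xz)=\sum_{u,v\in V}\Bigl(\sum_\alpha a_u(x,\alpha)\overline{a_v(x,\alpha)}\Bigr)\Bigl(\sum_\beta b_u(z,\beta)\overline{b_v(z,\beta)}\Bigr),$$
where each sum has finitely many nonzero terms. Thus $p_M$ has finite rank, and Lemma 5.3 applies. $\square$

The halting convention matters here. The two-way quantum automata of Kondacs and Watrous [KW97] recognize a non-regular language in linear time with bounded error, but they do not halt synchronously.

## 8 Epilogue

The time bound enters all of our collapse proofs only through Lemma 3.3. Each machine type then requires a short argument at a single cut: a union for nondeterminism, an exchange of rows and columns for alternation, and a finite sum of products for the remaining types.

We close with two directions for further work.

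i) We have treated languages and numerical functions. The results of [TYL10] on string-valued functions and advice may allow similar simplifications.

ii) Lemma 4.2 loses an exponential with each crossing. It would be useful to know how much of this loss is necessary when the number of alternations is also restricted.

## References

[BBD12] A. Bertoni, M. P. Bianchi, and F. D'Alessandro. Regularity of languages defined by formal series with isolated cut point. *RAIRO Theor. Inform. Appl.* 46 (2012), 479–493.

[CLO26] T. Colcombet, N. Lhote, and P. Ohlmann. Expregular functions. arXiv:2602.21019, 2026.

[CP71] J. W. Carlyle and A. Paz. Realizations by stochastic finite automata. *J. Comput. System Sci.* 5 (1971), 26–40.

[DNP26] L. Dartois, L. T. D. Nguyễn, and C. Peyrat. Tree transducers of linear size-to-height increase (and the additive conjunction of linear logic). arXiv:2605.03928, 2026.

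[Fli74] M. Fliess. Matrices de Hankel. *J. Math. Pures Appl.* 53 (1974), 197–222.

[Gaj13] D. Gajser. Verifying whether one-tape non-deterministic Turing machines run in time $Cn+D$. arXiv:1312.0496, 2013.

[Har68] J. Hartmanis. Computational complexity of one-tape Turing machine computations. *J. ACM* 15 (1968), 325–339.

[Hen65] F. C. Hennie. One-tape, off-line Turing machine computations. *Inform. Control* 8 (1965), 553–578.

[HU79] J. E. Hopcroft and J. D. Ullman. *Introduction to Automata Theory, Languages, and Computation*. Addison-Wesley, 1979.

[Kob85] K. Kobayashi. On the structure of one-tape nondeterministic Turing machine time hierarchy. *Theoret. Comput. Sci.* 40 (1985), 175–193.

[Kre95] I. Kremer. *Quantum Communication*. Master's thesis, Hebrew University of Jerusalem, 1995.

[Kuz26] O. Kuželka. Accepting-path counting at the one-tape $n\log n$ threshold. arXiv:2609.32959, 2026.

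[KW97] A. Kondacs and J. Watrous. On the power of quantum finite state automata. *Proc. 38th FOCS* (1997), 66–75.

[Mic91] P. Michel. An NP-complete language accepted in linear time by a one-tape Turing machine. *Theoret. Comput. Sci.* 85 (1991), 205–212.

[Pig09] G. Pighizzini. Nondeterministic one-tape off-line Turing machines and their time complexity. *J. Autom. Lang. Comb.* 14 (2009), 107–124. Theorem numbers refer to arXiv:0905.1271.

[Rab63] M. O. Rabin. Probabilistic automata. *Inform. Control* 6 (1963), 230–245.

[Tra64] B. A. Trakhtenbrot. Turing computations with logarithmic delay (in Russian). *Algebra i Logika* 3 (1964), 33–48.

[Tur69] P. Turakainen. Generalized automata and stochastic languages. *Proc. Amer. Math. Soc.* 21 (1969), 303–309.

[TYL10] K. Tadaki, T. Yamakami, and J. C. H. Lin. Theory of one-tape linear-time Turing machines. *Theoret. Comput. Sci.* 411 (2010), 22–43. First posted in 2003 as arXiv:cs/0310046.

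[WW86] K. Wagner and G. Wechsung. *Computational Complexity*. Reidel, 1986.

[Yao93] A. C.-C. Yao. Quantum circuit complexity. *Proc. 34th FOCS* (1993), 352–361.
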